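\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\ch}{{\mathfrak h}}
\newcommand{\ck}{{\mathfrak k}}
\newcommand{\cl}{{\mathfrak l}}
\newcommand{\sub}{\subseteq}
\newcommand{\mto}{\mapsto}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
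\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}
\begin{center}
{\Large\bf Infinite-dimensional Lie groups\\[1.6mm]
all of whose subgroups are initial}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
We show that every infinite-dimensional Fr\'echet--Lie group has a subgroup
which is not an initial Lie subgroup. More generally, a regular Lie group
modelled on an LF-space has only initial subgroups if and only if its identity
component is the direct limit of a sequence of finite-dimensional Lie groups.
Three examples show that the hypotheses of our classification cannot be omitted.
One of them is a Lie group modelled on $\R^{(\N)}$ without an exponential map.
\end{abstract}
{\footnotesize {\em Classification}: 22E65 (Primary) 16N40, 46A13, 58B10 (Secondary)\\[2.5mm]
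{\em Key words}: infinite-dimensional Lie group, initial Lie subgroup,
direct limit group, regularity, exponential map, nil algebra}

\begin{center}
{\bf\Large Introduction}
\end{center}
Every subgroup of a finite-dimensional Lie group is an initial Lie subgroup.
K.-H. Neeb asked to what extent this remains true in infinite dimensions
\cite[Problems II.6 and VII.3]{Nee}, and H. Gl\"ockner \cite{Sol} gave one
negative and one positive answer. The subgroup $\ell^\infty$ of $\R^\N$ is not
initial \cite[Theorem~1.3]{Sol}, whereas all subgroups of a direct limit of a
sequence of finite-dimensional Lie groups are initial \cite[Theorem~2.1]{Sol}.
In this article, we locate the boundary between the two phenomena:
\begin{itemize}
\item
We construct a non-initial subgroup in \emph{every} Lie group whose Lie algebra
contains an infinite-dimensional compact convex set, and thus in every
infinite-dimensional Banach-- or Fr\'echet--Lie group (Section~\ref{secnon}).
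We also give a \emph{closed} non-initial subgroup of a regular Fr\'echet--Lie group.
\item
We prove the converse of \cite[Theorem~2.1]{Sol} for regular Lie groups
modelled on LF-spaces (Section~\ref{secthin}).
\item
We extend the conclusion of that theorem to Lie groups which are not countable
direct limits of finite-dimensional ones (Section~\ref{secyes}).
\end{itemize}
Let us call a locally convex space \emph{thin} if each of its bounded subsets
spans a finite-dimensional subspace. An \emph{LF-space} is a Hausdorff locally
convex direct limit of an ascending sequence of Fr\'echet spaces; this covers
Banach, Fr\'echet and Silva spaces, and the usual spaces of test functions.
A Lie group $G$ is \emph{semiregular} if each smooth curve $[0,1]\to L(G)$ is the
left logarithmic derivative of a smooth curve in~$G$. Regular Lie groups in the
sense of Milnor \cite{Mil} are semiregular by definition.\\[2.5mm]
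{\bf Classification Theorem.}
\emph{For a semiregular Lie group $G$ modelled on an LF-space, the following
conditions are equivalent:
\begin{itemize}
\item[\rm(a)] Every subgroup of $G$ is an initial Lie subgroup.
\item[\rm(b)] Every subgroup of $G$ is a $C^k$-initial submanifold
for some $k\in\N\cup\{\infty\}$.
\item[\rm(c)] $L(G)$ is thin.
\item[\rm(d)] The identity component $G_0$ is the direct limit of an ascending
sequence of finite-dimensional Lie groups.
\end{itemize}
Conditions {\rm(a)--(c)} are also equivalent for all semiregular, locally
exponential Lie groups modelled on Mackey complete spaces. The implication
{\rm(b)$\Rightarrow$(c)} holds for every Lie group modelled on an LF-space or a
Mackey complete space, semiregular or not.}\\[2.5mm]
One would like to have these equivalences for all Lie groups. We show that this
is impossible:
\begin{itemize}
\item
Without semiregularity, (a) does not imply (d), even if
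$L(G)\cong\R^{(\N)}$ (Theorem~\ref{thmgolod}).
\item
Without semiregularity, (c) does not imply (b), even if $L(G)\cong\R^{(\N)}$ and
only closed subgroups are considered (Theorem~\ref{thmswindle}).
\item
For regular Lie groups modelled on general sequentially complete spaces, (c) does
not imply (b) (Theorem~\ref{thmfilter}).
\end{itemize}
That a complete modelling space does not force semiregularity was discovered
recently by Han and Saluta \cite{HaS}. Their example is the group $1+A$ of a graded
nil algebra~$A$, and we use a group of this type in Theorem~\ref{thmgolod}. They
also show that $C^\infty({\mathbb S}^1,1+A)\rtimes\R$ has no exponential map. The
group in Theorem~\ref{thmswindle} is obtained by a different method and shows
that an exponential map can be missing already for the modelling space $\R^{(\N)}$.

Two cases remain open. We do not know whether (b) implies (c) in the absence of any
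completeness assumption. Nor do we know whether (a) holds for every regular Lie group
modelled on $\R^{(I)}$, with $I$ uncountable, which is not locally exponential.\\[2.5mm]
{\bf Prerequisites.}
Manifolds and Lie groups are modelled on real Hausdorff locally convex spaces, and
$C^k$-maps are understood as in \cite{Nee} and \cite{GaN}. We write $\cg=L(G)$, and
$\R^{(I)}$ carries the finest locally convex topology. A \emph{parametrization}
of $G$ is a diffeomorphism $\psi$ from a convex open $0$-neighbourhood $W\sub\cg$
onto an open subset of $G$, with $\psi(0)=1$ and $T_0\psi=\id$. The group is
\emph{locally exponential} if it has a smooth exponential map which restricts to a
parametrization.

\section{Construction of subgroups which are not initial}\label{secnon}
We use the terminology of \cite[Definition~1.1]{Sol}.
\begin{defn}
Let $k\in\N\cup\{\infty\}$. A $C^k$-manifold structure on a subset $H$ of a Lie
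group $G$ is \emph{$C^k$-initial} if the inclusion $\lambda\colon H\to G$ is $C^k$,
and every $C^k$-map from a $C^k$-manifold to $G$ with image in $H$ is $C^k$ as a
map to~$H$. If such a structure exists, $H$ is a \emph{$C^k$-initial submanifold}.
A subgroup $H$ is an \emph{initial Lie subgroup} if it has a Lie group structure
which is $C^k$-initial for all $k$, and for which $T_1\lambda$ is injective.
\end{defn}
\begin{thm}\label{thmnon}
Let $G$ be a Lie group such that $\cg$ contains a compact convex set with
infinite-dimensional span. Then $G$ has a $\sigma$-compact, path connected subgroup
which is not a $C^k$-initial submanifold for any $k\in\N\cup\{\infty\}$.
\end{thm}
As in the proof of \cite[Theorem~1.3]{Sol}, we show that the image of $T_1\lambda$
would be too large. The contradiction there comes from $\sigma$-compactness. Since
$\cg$ itself may be $\sigma$-compact here, we count dimensions instead.\medskip

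\begin{proof}
Let $\psi\colon W\to G$ be a parametrization. If $C$ is the given compact set, then
a small multiple $B$ of $C-C$ is a compact, absolutely convex subset of $W$. Choose
linearly independent vectors $v_1,v_2,\ldots\in B$. Then
\[
\Lambda\colon \ell^1\to\cg\,,\qquad \Lambda(a):=\sum_{n=1}^\infty a_nv_n
\]
is a well-defined linear map taking the unit ball into $B$, and hence is continuous.
Let $O_n$ be the open unit ball of the subspace $\R^n\sub\ell^1$, and let $H$ be the
subgroup generated by $\bigcup_n\psi(\Lambda(O_n))$. Then $H$ is the union of the
images of the countably many smooth maps
\begin{equation}\label{words}
w\colon (O_n)^m\to G\,,\quad
(x_1,\ldots,x_m)\mto \psi(\Lambda x_1)^{\pm1}\cdots\psi(\Lambda x_m)^{\pm1}.
\end{equation}
In particular, $H$ is $\sigma$-compact and path connected. Suppose that $H$ has a
$C^k$-initial structure. Let $\ch\sub\cg$ be the image of $T_1\lambda$, and consider
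the compact set
\[
Q:=\{a\in\ell^1\colon |a_n|\le 2^{-n-1}\mbox{ for all $n$}\}\,.
\]

\emph{Step 1: $\Lambda(Q)\sub\ch$.} We use the cut-off device from Borel's lemma.
Let $h\colon\R\to[-1,1]$ be smooth, with $h(t)=t$ near $0$ and $h(t)=0$ for
$|t|\ge1$. Given $a\in Q$, define
\[
\alpha\colon\R\to\ell^1\,,\qquad \alpha(t):=\big(n^{-1}a_nh(nt)\big)_{n\in\N}\,.
\]
As $\sum_n n^j2^{-n}<\infty$ for each $j$, this curve is smooth, with $\alpha(0)=0$
and $\alpha'(0)=a$. For \emph{every} $t$, the sequence $\alpha(t)$ is finitely
supported and has norm at most $1/2$. Hence $\psi\circ\Lambda\circ\alpha$ is a smooth
curve with values in $H$, and so it is $C^k$ as a curve in $H$. Its derivative at $0$
is $\Lambda(a)$, whence $\Lambda(a)\in\ch$.

\emph{Step 2: $\ch$ is a countable union of sets $f(P)$, where $f$ is a $\cg$-valued
$C^1$-map on an open subset of some $\R^d$ and $P$ is a compact subset of its domain.}
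Let $\phi\colon U\to F$ be a chart of $H$ with $\phi(1)=0$, where $F$ is the modelling
space. The continuous linear map $\theta:=T_1\lambda\circ(T_1\phi)^{-1}\colon F\to\cg$
has image $\ch$. By initiality, the maps (\ref{words}) are $C^k$ as maps to~$H$. Since
$F=\bigcup_{j\in\N}j\phi(U)$, the images of the $C^1$-maps
$j\cdot\theta\circ\phi\circ w$, defined on the open sets $w^{-1}(U)$, have union $\ch$.
These open sets are $\sigma$-compact, which proves the assertion.

By Baire's theorem, one of the closed sets $Q\cap\Lambda^{-1}(f(P))$ has an interior
point $a$ relative to $Q$. Let $P\sub\R^d$. Varying the first $d+1$ coordinates
of $a$, we see that $f(P)$ contains a non-empty relatively open subset of
$\Lambda(a)+\spn\{v_1,\ldots,v_{d+1}\}$. The Hahn--Banach theorem provides a
continuous linear map $\pi\colon\cg\to\R^{d+1}$ taking $v_1,\ldots,v_{d+1}$ to a
basis. Then $\pi\circ f$ is a $C^1$-map from an open subset of $\R^d$ to $\R^{d+1}$
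whose image has interior points. But such an image has measure zero.
\end{proof}
The proof applies initiality only to smooth maps on open subsets of euclidean spaces.
Thus the conclusion persists if only finite-dimensional test manifolds are allowed.
\begin{cor}\label{cornon}
If $\cg$ is Mackey complete or an LF-space, and is not thin, then $G$ has a subgroup
as in Theorem~{\rm\ref{thmnon}}. In particular, all subgroups of a Fr\'echet--Lie
group $G$ are initial if and only if $\dim G<\infty$.
\end{cor}
\begin{proof}
An infinite-dimensional Fr\'echet space contains a linearly independent null sequence,
and the closed convex hull of this sequence is compact. It therefore suffices to find
such a space which injects continuously into $\cg$. If $\cg$ is Mackey complete, take
the Banach space spanned by a closed, bounded, absolutely convex set of infinite
dimension. If $\cg$ is an LF-space, take an infinite-dimensional step. One exists,
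as otherwise $\cg$ would be finite-dimensional or isomorphic to $\R^{(\N)}$, and hence
thin. For finite-dimensional groups, see {\bf\ref{findim}} below.
\end{proof}
Closed subgroups of regular Fr\'echet--Lie groups can fail to be initial as well. Let
$K:={\rm SU}(2)$. With the smooth compact-open topology, $C^\infty(\R,K)$ is a regular
Fr\'echet--Lie group, and a map $F\colon\R^d\to C^\infty(\R,K)$ is smooth if and only
if $(x,t)\mto F(x)(t)$ is smooth (see \cite{NaW}; cf.\ \cite[\S38]{KaM}).
\begin{prop}
The closed subgroup $H:=\{f\colon f(\Z)=\{1\}\}$ of $C^\infty(\R,K)$ is not a
$C^k$-initial submanifold for any $k$.
\end{prop}
\begin{proof}
Choose a smooth map $\sigma\colon\R^2\times\R\to K$ which equals $1$ outside a compact
subset of $]0,1[^3$ and represents a non-zero element of $\pi_3(K)$. Set
\[
F(x)(t):=\sigma(2^nx-(1,1),\,t-n)\quad\mbox{for $t\in[n,n+1]$, $n\in\N$,}
\]
and $F(x)(t):=1$ for $t\le1$. Then $F\colon\R^2\to C^\infty(\R,K)$ is smooth and takes
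values in $H$. It equals $1$ at $0$ and on the boundary of each square
$Q_n:=[2^{-n},2^{1-n}]^2$. For a $C^k$-initial structure, $F$ would be continuous as a
map to~$H$. For large $n$, the set $F(Q_n)$ would then lie in the domain of a chart
with convex image, so that $F|_{Q_n}$ would be null-homotopic in $H$ relative
to $\partial Q_n$. Evaluating the homotopy at $t\in[n,n+1]$ contracts $\sigma$ relative
to the boundary of $[0,1]^3$, a contradiction.
\end{proof}

\section{Semiregular Lie groups modelled on thin spaces}\label{secthin}
A Lie algebra is \emph{locally finite} if its finitely generated subalgebras are
finite-dimensional. This section is devoted to the following result.
\begin{thm}\label{thmthin}
Let $G$ be a Lie group such that $\cg$ is thin. Then $G$ is semiregular if and only if
$\cg$ is locally finite. If this holds and $\cg\cong\R^{(\N)}$, then $G_0$ is the
direct limit of an ascending sequence of finite-dimensional Lie groups.
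\end{thm}
For the groups $1+A$ mentioned in the introduction, the failure of semiregularity is
proved in \cite{HaS} by concatenating smaller and smaller pulses. We adapt this idea to
the adjoint action of a general Lie group. First we collect some standard facts.
\begin{numba}\label{thin}
In a thin space, compact sets and Cauchy sequences lie in finite-dimensional subspaces.
Hence the space is sequentially complete and all its vector subspaces are sequentially
closed. Consequently, a $C^k$-map with values in a vector subspace is $C^k$ as a map to
that subspace, with the induced topology.

The space $\R^{(\N)}$ is thin. A subset is closed if it meets each finite-dimensional
subspace in a closed set, and a map from an open subset to a manifold is smooth if its
restrictions to all finite-dimensional subspaces are smooth (see \cite[\S\S1 and 3]{FUN}).
\end{numba}
\begin{numba}\label{logder}
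The left logarithmic derivative $\delta f$ of a smooth map $f\colon X\to G$ is a
$\cg$-valued $1$-form which satisfies the Maurer--Cartan equation. If $X$ is connected,
then $f$ is determined by $\delta f$ and one value. We have
\[
\delta(fg)=\Ad(g)^{-1}\delta f+\delta g\qquad\mbox{and}\qquad
\frac{d}{dt}\Ad(\gamma(t))y=\Ad(\gamma(t))[\delta\gamma(t),y]
\]
for smooth maps $f,g$ and smooth curves $\gamma$. If $K$ is a finite-dimensional Lie
group and $O\sub\R^d$ a convex open $0$-neighbourhood, then every $L(K)$-valued
solution of the Maurer--Cartan equation on $O$ equals $\delta f$ for a smooth map
$f\colon O\to K$ with $f(0)=1$. See \cite{Mil} or \cite{Nee}.
\end{numba}
\begin{numba}\label{findim}
Every subgroup $H$ of a finite-dimensional Lie group $K$ is an initial Lie subgroup,
with Lie algebra $\{x\in L(K)\colon\exp_K(\R x)\sub H\}$ (see
\cite[Chapter~III, \S4.5]{Bou} and \cite[\S2]{Sol}).
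\end{numba}
\begin{la}\label{laint}
Assume that $\cg$ is thin and locally finite. For each finite-dimensional subalgebra
$\ck\sub\cg$, there exist a connected Lie group $K$ with $L(K)=\ck$ and an injective
smooth homomorphism $K\to G$ whose tangent map at $1$ is the inclusion.
\end{la}
\begin{proof}
Let $\psi\colon W\to G$ be a parametrization, $O\sub\ck$ an open ball around $0$ with
closure in $W$, and $f:=\psi|_O$. By compactness, the values of $\delta f$ span a
finite-dimensional space, and hence lie in a finite-dimensional subalgebra $\cl$.
Let $M$ be a Lie group with Lie algebra $\cl$, and let $\tilde f\colon O\to M$ satisfy
$\tilde f(0)=1$ and $\delta\tilde f=\delta f$. For $x\in O$ and $y\in\cl$, the curve
$t\mto\Ad(f(tx))\Ad(\tilde f(tx))^{-1}y$ has derivative $0$ by {\bf\ref{logder}}.
Thus $\Ad(f(x))|_\cl=\Ad(\tilde f(x))$. The product rule now gives
$\delta w=\delta\tilde w$ for each map
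\[
w(x_1,\ldots,x_m)=f(x_1)^{\pm1}\cdots f(x_m)^{\pm1}
\]
and the corresponding map $\tilde w$ formed with $\tilde f$.

Let $K'\sub M$ be the subgroup generated by $\tilde f(O)$, with its initial Lie group
structure. The countably many maps $\tilde w$ are smooth as maps to $K'$, and their
images cover $K'$. Hence $K'$ is connected, and by Sard's theorem some $\tilde w$ has a
smooth local section $\sigma$. Moreover, $L(K')$ contains $T_0\tilde f(\ck)=\ck$. The
logarithmic derivative of $s:=w\circ\sigma$ is the Maurer--Cartan form of $K'$. After
left translations, we may assume that $s$ is defined near $1$ and $s(1)=1$. For $g$
near $1$, the maps $h\mto s(gh)$ and $h\mto s(g)s(h)$ have the same logarithmic
derivative and the same value at $1$. So $s$ is a local homomorphism, and extends to a
smooth homomorphism from the universal covering group of $K'$ to $G$. Its tangent map
is the inclusion, whence its kernel is discrete. Factor out the kernel, and let $K$ be
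the integral subgroup of the quotient with Lie algebra~$\ck$.
\end{proof}
\noindent{\bf Proof of Theorem~\ref{thmthin}.}
If $\cg$ is locally finite, then a smooth curve $[0,1]\to\cg$ lies in a
finite-dimensional subalgebra and can be integrated in the group $K$ of
Lemma~\ref{laint}. Thus $G$ is semiregular.

Conversely, let $G$ be semiregular. Then each $x\in\cg$ generates a smooth
one-parameter group $t\mto\exp(tx)$. Suppose that $x_1,\ldots,x_d$ generate an
infinite-dimensional subalgebra, and fix a norm on $F:=\spn\{x_1,\ldots,x_d\}$.
For each finite-dimensional subspace $D\sub\cg$, some bracket
$\ad(x_{i_1})\cdots\ad(x_{i_m})x_{i_0}$ lies outside $D$. This bracket is the mixed
derivative $\partial_{t_1}\cdots\partial_{t_m}$ at $0$ of the left hand side
of (\ref{escape}). Hence
\begin{equation}\label{escape}
\Ad\big(\exp(t_1x_{i_1})\cdots\exp(t_mx_{i_m})\big)x_{i_0}\notin D
\end{equation}
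for suitable $(t_1,\ldots,t_m)$ arbitrarily close to $0$.

Put $s_n:=1-2^{-n}$ and $g_0:=1$. We recursively choose $g_n\in G$,
$y_n\in\{x_1,\ldots,x_d\}$ and smooth curves $\xi_n\colon[0,1]\to F$. At the $n$-th
step, apply the preceding to
\[
D:=\Ad(g_{n-1})^{-1}\spn\{\Ad(g_\nu)y_\nu\colon 1\le\nu<n\}\,.
\]
Pick smooth functions $\rho_1,\ldots,\rho_m$ of integral $1$, supported in disjoint
subintervals of $]s_{n-1},s_n[$ arranged from left to right. Then choose
$t_1,\ldots,t_m$ satisfying (\ref{escape}), so small that
$\xi_n:=\sum_\mu t_\mu\rho_\mu x_{i_\mu}$ has $C^n$-norm at most $2^{-n}$. Set
\[
g_n:=g_{n-1}\exp(t_1x_{i_1})\cdots\exp(t_mx_{i_m})\,,\qquad y_n:=x_{i_0}\,.
\]
The curve $\xi:=\sum_n\xi_n$ is smooth, so $\xi=\delta\gamma$ for a smooth curve
$\gamma\colon[0,1]\to G$ with $\gamma(0)=1$. By uniqueness, $\gamma(s_n)=g_n$. Hence
the compact set $\Ad(\gamma([0,1]))\{x_1,\ldots,x_d\}$ contains the linearly
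independent vectors $\Ad(g_n)y_n$. This contradicts thinness.

Finally, let $\cg\cong\R^{(\N)}$ be locally finite. Write it as an ascending union of
finite-dimensional subalgebras $\ck_n$, and let $K_n\sub G$ be the groups from
Lemma~\ref{laint}. The inclusion $\ck_n\to\ck_{n+1}$ integrates to a homomorphism from
the universal covering group of $K_n$ to $K_{n+1}$. By {\bf\ref{logder}}, it is
compatible with the maps to $G$. Thus $K_n\sub K_{n+1}$, with smooth inclusion. Let $K$
be the direct limit Lie group \cite[Theorem~4.3]{FUN} and $j\colon K\to G_0$ the
resulting injective smooth homomorphism.

Let $\psi\colon W\to G$ be a parametrization, $D\sub\cg$ a finite-dimensional subspace,
and $O$ a convex open $0$-neighbourhood in $D$ with compact closure in $W$. Then
$\delta(\psi|_O)$ takes values in some $\ck_n$. By {\bf\ref{logder}}, $\psi|_O$ is a
smooth map to $K_n$. Such sets $O$ cover $W\cap D$. Hence $\psi(W)\sub j(K)$, and
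$j^{-1}\circ\psi$ is smooth by {\bf\ref{thin}}. So $j$ is an isomorphism onto
$G_0$.\Punkt

\noindent{\bf Proof of the Classification Theorem for LF-spaces.}
The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) is
Corollary~\ref{cornon}, in the stated generality. If (c) holds, then all steps of the
LF-space $\cg$ are finite-dimensional. So $\cg$ is finite-dimensional or isomorphic
to $\R^{(\N)}$, and (d) follows from Theorem~\ref{thmthin}.

Assume (d), and let $H\sub G$ be a subgroup. By \cite[Theorem~2.1]{Sol}, $H\cap G_0$ is
an initial Lie subgroup of $G_0$. Its cosets in $H$ lie in distinct components of $G$.
Hence the manifold structure on $H$ obtained by left translation is $C^k$-initial for
all $k$. The group operations of $H$ are smooth by initiality, which proves (a).\Punkt

\section{Further Lie groups all of whose subgroups are initial}\label{secyes}
For locally exponential groups, no countability assumption is needed.
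\begin{thm}\label{thmlocexp}
If $G$ is locally exponential and $\cg$ is thin and locally finite, then every subgroup
of $G$ is an initial Lie subgroup.
\end{thm}
Together with Corollary~\ref{cornon} and Theorem~\ref{thmthin}, this completes the
proof of the Classification Theorem. More surprisingly, local finiteness is not
necessary for the conclusion.
\begin{thm}\label{thmgolod}
There exists a connected Lie group modelled on $\R^{(\N)}$, all of whose subgroups are
initial Lie subgroups, and whose Lie algebra is not locally finite. It is therefore
neither semiregular nor a direct limit of finite-dimensional Lie groups.
\end{thm}
Both proofs rest on the following criterion.
\begin{la}\label{lacrit}
Let $\cg$ be thin, $\psi\colon W\to G$ a parametrization, $H\sub G$ a subgroup and
$\ch\sub\cg$ a vector subspace with $\psi(W\cap\ch)\sub H$. Assume that every
$C^1$-curve $c\colon[0,1]\to W$ with $c(0)\in\ch$ and $\psi(c([0,1]))\sub H$ lies
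in $\ch$. Then $H$ is an initial Lie subgroup.
\end{la}
\begin{proof}
Give $\ch$ the induced topology. For $h\in H$, define $\psi_h\colon W\cap\ch\to H$ by
$\psi_h(x):=h\psi(x)$, and let $U_h$ be its image. Let $f\colon X\to G$ be a $C^k$-map
with values in $H$, and let $p\in f^{-1}(U_h)$. Choose a neighbourhood $Z$ of $p$ which
is convex and open in a chart, such that $f(Z)\sub h\psi(W)$. Applying the hypothesis to
line segments starting at $p$, we see that $\psi^{-1}\circ(h^{-1}f)$ maps $Z$
into $\ch$. It is $C^k$ as a map to $\ch$, by {\bf\ref{thin}}. Thus $f^{-1}(U_h)$ is
open, and $\psi_h^{-1}\circ f$ is $C^k$ on this set.

Taking $f=\psi_{h'}$ shows that the maps $\psi_h^{-1}$ form a smooth atlas on $H$. The
inclusion is smooth with injective tangent maps; in particular, $H$ is Hausdorff. By
the first paragraph, this structure is $C^k$-initial for all $k$. Hence the group
operations are smooth.
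\end{proof}
\noindent{\bf Proof of Theorem~\ref{thmlocexp}.}
Let $\psi:=\exp|_W$ be a parametrization. Given a subgroup $H$, put
\begin{equation}\label{defh}
\ch:=\{x\in\cg\colon\exp(\R x)\sub H\}\,.
\end{equation}
If $\ck$ and $K\sub G$ are as in Lemma~\ref{laint}, then $\ch\cap\ck$ is the Lie
algebra of the initial Lie subgroup $H\cap K$ of $K$. Hence $\ch$ is a vector subspace.

Let $c$ be a curve as in Lemma~\ref{lacrit}, and choose $\ck$ containing its image. Then
$\exp\circ\,c$ is $C^1$ as a curve in $K$, and hence as a curve in $H\cap K$. The map
$\exp\colon W\cap\ch\cap\ck\to H\cap K$ is an immersion between manifolds of equal
dimension, so its image is open. Since $\exp$ is injective on $W$, it follows that
$c^{-1}(\ch)$ is open in $[0,1]$. This set is also closed and contains $0$. So
Lemma~\ref{lacrit} applies.\Punkt

For the second theorem, we need two classical results.
\begin{numba}\label{golod}
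By a theorem of Golod \cite{Gol}, over any field and for each $d\ge2$ there is an
infinite-dimensional associative algebra (without unit) on $d$ generators in which any
$d-1$ elements generate a nilpotent subalgebra.
\end{numba}
\begin{numba}\label{malcev}
If $x$ and $y$ generate a nilpotent associative real algebra, then there is $m\in\N$
such that $\exp(m(x+y))$ lies in the group $\Gamma$ generated by $\exp x$ and $\exp y$.
Indeed, $\exp(x+y)$ belongs to the Mal'cev completion of $\Gamma$, each element of which
has a positive power in $\Gamma$ (see \cite[Chapter~6]{Seg}).
\end{numba}
\noindent{\bf Proof of Theorem~\ref{thmgolod}.}
Let $A\cong\R^{(\N)}$ be a real algebra as in {\bf\ref{golod}}, with $d=3$. As
in \cite{HaS}, we make $G:=1+A$ a Lie group. A finite-dimensional subspace $D\sub A$ is
the union of the algebraic sets $\{x\in D\colon x^N=0\}$, so one of them equals $D$.
Therefore $(1+x)^{-1}$, $\exp x$ and $\log(1+x)$ are polynomial in $x\in D$.
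By {\bf\ref{thin}}, $G$ is a Lie group and $\exp\colon A\to G$ is a diffeomorphism. The
Lie algebra of $G$ is $A$ with the commutator bracket. If the three generators
generated a finite-dimensional Lie algebra, then $A$ would be spanned by ordered
monomials in finitely many nilpotent elements, and so be finite-dimensional. Thus
$L(G)$ is not locally finite.

Let $H\sub G$ be a subgroup and define the set $\ch$ by (\ref{defh}).\\[2mm]
{\bf Claim.} \emph{If $c\colon[0,1]\to A$ is $C^1$, with $c(0)\in\ch$ and
$\exp(c([0,1]))\sub H$, then the span $D$ of $c([0,1])$ is contained in $\ch$.}\\[2mm]
If this is true, then for $x,y\in\ch$ we may take $c(t):=\log(\exp(tx)\exp(ty))$ and
obtain $x+y=c'(0)\in\ch$. So $\ch$ is a vector subspace, and Lemma~\ref{lacrit} applies
with $W=A$ and $\psi=\exp$.

To prove the claim, let $H'\sub H$ be the $\sigma$-compact subgroup generated by
$\exp(\R c(0))$ and $\exp(c([0,1]))$. Since any two elements of $A$ generate a nilpotent
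algebra, {\bf\ref{malcev}} shows that
\[
S:=\{x\in A\colon \exp(mx)\in H'\mbox{ for some $m\in\N$}\}
\]
is an additive subgroup of $A$. The finite-dimensional space $D$ is spanned by $c(0)$
and vectors $c'(t_1),\ldots,c'(t_r)$ with $0<t_i<1$. The map
$(s,\tau_1,\ldots,\tau_r)\mto sc(0)+\sum_ic(\tau_i)$ takes values in $S\cap D$ and is a
submersion to $D$ at $(0,t_1,\ldots,t_r)$. Hence $D\sub S$. For $x\in D$, the set
$T:=\{s\in\R\colon\exp(sx)\in H'\}$ is thus a subgroup of $\R$, a countable union of
closed sets, and satisfies $\bigcup_{m\in\N}m^{-1}T=\R$. By Baire's theorem, $T$ has an
interior point. So $T=\R$ and $x\in\ch$.\Punkt

\section{Example of a Lie group modelled on $\R^{(\N)}$ with a closed subgroup which is not initial}
Direct limits of sequences of finite-dimensional Lie groups have only initial
subgroups, possess an exponential map, and are topological groups with Lie algebra in
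the sense of \cite{HaM} (see \cite[Theorems 2.1 and 3.4]{Sol} and \cite{FUN}). None of
these properties is a consequence of the modelling space.
\begin{thm}\label{thmswindle}
There exists a Lie group $G$, diffeomorphic to $\R^{(\N)}$, such that:
\begin{itemize}
\item[\rm(a)] $G$ has a closed subgroup which is not a $C^k$-initial submanifold for
any~$k$;
\item[\rm(b)] $G$ has no exponential map;
\item[\rm(c)] $G$ is not a topological group with Lie algebra.
\end{itemize}
\end{thm}
We obtain $G$ from a general embedding result. Its proof combines Whitehead's lemma with
the Eilenberg swindle, as in the $K$-theory of infinite sum rings \cite{Wag}. A map
between real vector spaces of countable dimension will be called \emph{polynomial} if
it maps each finite-dimensional subspace polynomially into a finite-dimensional
subspace. Such maps are closed under composition, and are smooth for the finest locally
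convex topologies.
\begin{prop}\label{propemb}
Let $R$ be a unital associative real algebra of countably infinite dimension. Then there
exist a space $E\cong\R^{(\N)}$ containing $R\times R$ as a vector subspace, a Lie
group $G$ containing $R^\times$ as a subgroup, and a diffeomorphism $\Psi\colon E\to G$,
such that:
\begin{itemize}
\item[\rm(i)] $\Psi(g,g^{-1})=g$ for all $g\in R^\times$.
\item[\rm(ii)] Let $c\colon\R\to R^\times$ be smooth as a curve in $G$, with $c(0)=1$.
If a smooth one-parameter group of $G$ has the same tangent vector at $0$, then the
derivative $c'(0)$, taken in $R$, is an algebraic element of $R$.
\end{itemize}
\end{prop}
\begin{proof}
Let $T$ be the algebra of real matrices $(t_{ij})_{i,j\in\N}$ with finitely many
non-zero diagonals, such that $t_{i+2,j+2}=t_{ij}$ for all large $i,j$. It has countable
dimension. Set
\[
R_1:=R\,,\qquad R_{n+1}:=(T\otimes R_n)\times M_3(R_n)\,,\qquad X_n:=R_n\times R_n\,.
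\]
The map $\ve_n\colon R_n\to R_{n+1}$, $x\mto(\diag(x,0,0,\ldots),0)$ is an injective
homomorphism of non-unital algebras. We identify $g\in R_n^\times$ with
$1+\ve_n(g-1)\in R_{n+1}^\times$, and put $G:=\bigcup_nR_n^\times$. Define
$i_n\colon R_n^\times\to X_n$ by $i_n(g):=(g,g^{-1})$.

For arbitrary $(a,b)\in X_n$, the matrices
\[
W:=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-b&1\end{pmatrix}
\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\in M_2(R_n)\,,
\]
\[
S:=\diag(W,W,\ldots)\cdot\diag(1,W,W,\ldots)\in T\otimes R_n\,,
\]
\[
N:=1+(a-S_{11})E_{12}+(b-(S^{-1})_{11})E_{13}\in M_3(R_n)
\]
are invertible, where the $E_{ij}$ denote matrix units. These matrices and their
inverses are polynomial in $(a,b)$. Define $j_n\colon X_n\to R_{n+1}^\times$ by
$j_n(a,b):=(S,N)$. If $b=a^{-1}$, then $W=\diag(a,a^{-1})$, whence
$S=\diag(a,1,1,\ldots)$ and $N=1$. Thus
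\begin{equation}\label{zigzag}
j_n(i_n(g))=g\quad\mbox{for all $g\in R_n^\times$.}
\end{equation}
The map $\tau_n:=i_{n+1}\circ j_n\colon X_n\to X_{n+1}$ is polynomial and has the
\emph{linear} left inverse
\[
\pi_n\big((S,N),(S',N')\big):=(S_{11}+N_{12},\;S'_{11}+N_{13})\,.
\]
Hence, with $C_n:=\ker\pi_n$, the map $X_n\times C_n\to X_{n+1}$,
$(x,y)\mto\tau_n(x)+y$ is a polynomial bijection, with polynomial inverse
$x'\mto(\pi_nx',\,x'-\tau_n(\pi_nx'))$.

Put $E_1:=X_1$, $E_{n+1}:=E_n\times C_n\supseteq E_n$ and $E:=\bigcup_nE_n$. Define
polynomial bijections $\Theta_n\colon E_n\to X_n$, with polynomial inverses, by
\[
\Theta_1:=\id\,,\qquad\Theta_{n+1}(x,y):=\tau_n(\Theta_n(x))+y\,.
\]
By (\ref{zigzag}), the restriction of $j_{n+1}\circ\Theta_{n+1}$ to $E_n$ is
$j_n\circ\Theta_n$. So these maps combine to a map $\Psi\colon E\to G$. It is injective
because each $j_n$ is injective. By (\ref{zigzag}) it is surjective, with
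\[
\Psi^{-1}(g)=\Theta_n^{-1}(g,g^{-1})\quad\mbox{for $g\in R_n^\times$.}
\]
This gives (i). For $x\in E_n$, both $\Psi(x)$ and $\Psi(x)^{-1}$ are polynomial in $x$
as elements of $R_{n+1}$. The formula for $\Psi^{-1}$ now shows that multiplication and
inversion are polynomial in the chart $\Psi^{-1}$. Thus $G$ is a Lie group.

Let $\gamma$ be a one-parameter group as in (ii). On $[-1,1]$, the curves
$\Psi^{-1}\circ\gamma$ and $\Psi^{-1}\circ c$ lie in a finite-dimensional subspace of
some $E_n$. Applying $j_n\circ\Theta_n$, we see that on this interval $\gamma$ and $c$
are smooth curves in a finite-dimensional subspace $D\sub R_{n+1}$, with the same
derivative $u:=\ve_n\cdots\ve_1(c'(0))$ at $0$. Since $\gamma'=\gamma u$ near $0$, we
have $u^m=\gamma^{(m)}(0)\in D$ for all $m$. Hence $u$ is algebraic, and so is $c'(0)$.
\end{proof}
\noindent{\bf Proof of Theorem~\ref{thmswindle}.}
Apply Proposition~\ref{propemb} to the real algebra $R:=M_2(\C[z,z^{-1}])$. The
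\emph{degree} of a non-zero element of $R$ is the highest power of $z$ occurring in it.
The degree is bounded above on each finite-dimensional subspace.

By (i), $\gamma(t):=1+tzE_{12}$ and $\eta(t):=1+tzE_{21}$ are smooth one-parameter
groups of $G$. The derivative of $\gamma(t)\eta(t)$ at $0$ has square $z^2\cdot1$, and
so is not algebraic. Thus (b) follows from (ii). The element
$(\gamma(1/n)\eta(1/n))^n$ has degree $2n$. Hence this sequence does not converge
in $G$, as it would in a topological group with Lie algebra. This proves (c).

For (a), let $P_\ell$ be the orthogonal projection onto a complex line $\ell\sub\C^2$,
and consider the Blaschke--Potapov type factor
\[
b(\ell):=zP_\ell+z^{-1}(1-P_\ell)\in R^\times\,,\qquad b(\ell)^{-1}=b(\ell^\perp)\,.
\]
The coefficient of $z^n$ in $b(\ell_1)\cdots b(\ell_n)$ is
$P_{\ell_1}\cdots P_{\ell_n}$. It is non-zero unless two consecutive lines are
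orthogonal. For $w\in\C$ with $|w|<1$, put $b_w:=b(\C(1,w))$. No two of the lines
$\C(1,w)$ are orthogonal. Hence every reduced word of length $n$ in the elements
$b_w^{\pm1}$ has degree exactly $n$.

Let $Z\sub\C$ be the union of the circles
$Z_m:=\{4^{-m}(1-e^{i\theta})\colon\theta\in\R\}$ for $m\in\N$. This set is compact, and
any two of the circles meet only in $0$. By the preceding, the elements $b_w$ with
$w\in Z$ freely generate a subgroup $H\sub G$. The set $H_n$ of words of length at
most $n$ is compact, and consists of the elements of $H$ of degree at most $n$. So for
each finite-dimensional subspace $D\sub E$, we have $\Psi(D)\cap H\sub H_n$ for
some $n$. By {\bf\ref{thin}}, $H$ is closed, and each compact subset of $H$ lies in
some $H_n$.

We show that the loop $w\mto b_w$, $w\in Z_m$, is not null-homotopic in the subspace
$H\sub G$. Define a continuous map $\chi$ from $Z$ to the circle group by
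$\chi(4^{-m}(1-e^{i\theta})):=e^{i\theta}$ on $Z_m$, and $\chi:=1$ elsewhere. By freeness,
$b_w\mto\chi(w)$ extends to a homomorphism on $H$. This homomorphism is continuous on
$H_n$, because $H_n$ is a Hausdorff quotient of the compact space
$\coprod_{j\le n}(Z\times\{\pm1\})^j$. A null-homotopy would lie in some $H_n$, and
hence would contract a loop of degree one in the circle.

Finally, choose a smooth non-decreasing function $\beta\colon[0,1]\to[0,1]$ which is $0$
near $0$ and $1$ near $1$. Define
\[
c(t):=4^{-m}\big(1-e^{2\pi i\beta(m(m+1)t-m)}\big)\quad
\mbox{for $t\in[\frac1{m+1},\frac1m]$,}
\]
and $c(t):=0$ for $t\notin\;]0,1]$. On the $m$-th interval, the $j$-th derivative of $c$
is $O(m^{2j}4^{-m})$, so $c\colon\R\to\C$ is smooth. Thus $t\mto b_{c(t)}$ is a smooth
curve in $G$ with values in $H$. For a $C^k$-initial structure, it would be continuous
as a curve in $H$. For large $m$, the $m$-th loop would then lie in the domain of a chart
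with convex image, and so be null-homotopic. This is a contradiction.\Punkt

\section{Example of a regular Lie group with thin Lie algebra and a subgroup which is not initial}
It remains to show that the hypothesis on the modelling space cannot be omitted from the
Classification Theorem.
\begin{thm}\label{thmfilter}
There exists a regular Lie group $G$ whose Lie algebra is thin and of countable
dimension, and which has a subgroup that is not a $C^k$-initial submanifold for any $k$.
\end{thm}
The example exploits the resonance which makes the exponential map of
$\C^{(\N)}\rtimes\R$ non-injective near $0$ (see \cite[Example~5.5]{KYO}).
\begin{numba}
Fix a free ultrafilter $\cU$ on $\N$. Let $A$ be the space of finitely supported real
sequences, topologized by the norms $\|a\|_r:=\sum_nr_n|a_n|$, where $r_n>0$ and
$\lim_\cU r_n=0$. The unit vectors $e_n$ converge to $0$ along $\cU$.

The space $A$ is thin. Indeed, if $B\sub A$ has infinite-dimensional span, then the union
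of the supports of its elements is infinite, and thus has an infinite subset
$S\notin\cU$. Choosing $r_n$ large enough for $n\in S$, and $r_n:=1/n$ otherwise, makes
$B$ unbounded.

Let $V$ be the locally convex direct sum of countably many copies of the
complexification $A_\C$. It is thin as well. Its topology is defined by the seminorms
$p(v)=\sum_np_n(v_n)$, where the $p_n$ are arbitrary continuous complex seminorms
on $A_\C$.
\end{numba}
\begin{numba}\label{mult}
If $f\colon\R\to\C$ is smooth and bounded together with all derivatives, then
\[
A\times V\to V\,,\qquad(a,v)\mto f(a)v:=(f(a_n)v_n)_{n\in\N}
\]
is smooth. To see this, take $r_n:=1/n$, so that $|a_n|\le n\|a\|_r$, and note that
$q(v):=\sum_nnp_n(v_n)$ is a continuous seminorm. The estimates
\[
p(f(a)v-f(\tilde a)\tilde v)\le\|f\|_\infty\,p(v-\tilde v)
+\|f'\|_\infty\|a-\tilde a\|_r\,q(\tilde v)
\]
and $p((a_nv_n)_n)\le\|a\|_r\,q(v)$ show that our map and the bilinear map
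$(a,v)\mto(a_nv_n)_n$ are continuous. All iterated directional derivatives are finite
sums of compositions of such maps, with $f$ replaced by its derivatives.
\end{numba}
\noindent{\bf Proof of Theorem~\ref{thmfilter}.}
By {\bf\ref{mult}}, $G:=V\times A$ is a Lie group with multiplication
\[
(v,a)(\tilde v,\tilde a):=(v+e^{ia}\tilde v,\,a+\tilde a)\,.
\]
A smooth curve $(w,\alpha)\colon[0,1]\to V\times A$ is the logarithmic derivative of the
curve given by $a(t):=\int_0^t\alpha(s)\,ds$ and $v(t):=\int_0^te^{ia(s)}w(s)\,ds$. The
endpoint depends smoothly on $(w,\alpha)$, since it is obtained by integration and by
composition with a smooth map. So $G$ is regular.

Let $\sigma\colon A_\C\to\C$ be the sum of the coordinates, a discontinuous linear
functional. Define a subgroup and a real vector subspace by
\begin{align*}
H&:=\{(v,a)\colon\sigma(v_n)=e^{ia_n}-1\mbox{ for all $n$}\}\,,\\
\ch&:=\{(v,a)\colon\sigma(v_n)=ia_n\mbox{ for all $n$}\}\,,
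\end{align*}
and give $\ch$ the induced topology. With $f(t):=\int_0^1e^{ist}\,ds$, the map
\[
\Phi\colon\ch\to G\,,\qquad\Phi(v,a):=(f(a)v,a)
\]
is smooth and takes values in $H$. Suppose that $H$ has a $C^k$-initial structure. Then
$\Phi$ is continuous as a map to $H$.

We first show that $z_n:=(0,2\pi e_n)$ converges to $1$ in $H$ along $\cU$. Let
$v^{n,m}\in V$ have the entry $2\pi ie_m$ in the $n$-th summand and $0$ elsewhere. Then
$(v^{n,m},2\pi e_n)\in\ch$, and $\Phi$ maps this element to $z_n$ because $f(2\pi)=0$.
The preimage under $\Phi$ of an identity neighbourhood of $H$ contains a set
$\{(v,a)\in\ch\colon p(v)<1,\ \|a\|_r<1\}$. For each $n$ there is $m$ with
$p(v^{n,m})<1$. So the neighbourhood contains $z_n$ whenever $2\pi r_n<1$, as required.

Now let $\phi\colon U\to F$ be a chart of $H$ with convex image and $\phi(1)=0$, and
consider the $C^1$-map $g:=\lambda\circ\phi^{-1}\colon\phi(U)\to V\times A$. The set
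$J:=\{n\colon z_n\in U\}$ belongs to $\cU$, and $\zeta_n:=\phi(z_n)$ converges to $0$
along $\cU$. Fix $n\in J$ and write $g(t\zeta_n)=(v(t),a(t))$ for $t\in[0,1]$. Since
$a_n(0)=0$ and $a_n(1)=2\pi$, there is $t_n$ with $a_n'(t_n)\ne0$. The curve $v$ lies in
a finite-dimensional subspace, so we may differentiate the identity
$\sigma(v_n(t))=e^{ia_n(t)}-1$. It follows that $y_n:=v_n'(t_n)\ne0$.

Having done this for each $n\in J$, choose continuous seminorms $p_n$ on $A_\C$ with
$p_n(y_n)\ge1$, and put $p_n:=0$ for $n\notin J$. For the resulting continuous seminorm
$p$ on $V$, the $V$-component of $dg(t_n\zeta_n,\zeta_n)$ has seminorm at least $1$ for
all $n\in J$. But $dg$ is continuous, whence $dg(t_n\zeta_n,\zeta_n)\to dg(0,0)=0$
along $\cU$. This contradiction completes the proof.\Punkt

\end{document}
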